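\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The number of quadrisecants of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton and Mond conjectured that a generic knot with crossing number $n$ has at least $\binom n2$ quadrisecants. We show that the conjecture is false for every non-trivial knot which is not both prime and alternating. We also show that it is true up to a universal constant factor for all alternating knots, and that a generic knot of genus $g>0$ has at least $(2g-1)^2/6$ quadrisecants.
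\end{abstract}

\section{Introduction}

Four points on a space curve depend on four parameters, and it takes four equations to put them on a line. A typical knot therefore has finitely many \emph{quadrisecants}, or lines which meet it four times, and we may ask how many are forced by its topology. The classical answer and the conjectured answer are as follows:

\begin{theorem}[Pannwitz] A polygonal knot in general position with knottedness $k$ has at least $k^2/2$ quadrisecants.
\end{theorem}

\begin{conjecture}[Morton, Mond] A generic knot with crossing number $n$ has at least $\binom n2$ quadrisecants. \label{mm}
\end{conjecture}

These statements come from \cite{Pannwitz} and \cite{MM}; we follow the accounts in \cite{Jin} and \cite{Denne:survey}. The knottedness is the least number of boundary singularities of a singular spanning disk. It is at most twice the unknotting number, so Pannwitz's bound is only 2 for every knot with unknotting number one. Kuperberg \cite{Kuperberg} showed that every non-trivial tame link has a quadrisecant, and Denne \cite{Denne} found one of a prescribed order type on every non-trivial tame knot. Signed counts of quadrisecants give the Vassiliev invariant of degree two \cite{BCSS} and products of linking numbers \cite{Viro}.

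We write $Q(K)$ for the least number of quadrisecants of a generic knot isotopic to $K$. (Genericity is defined in Section~\ref{s:general}.) A \emph{bridge} of length $m$ in a diagram is an arc with $m$ overcrossings and no undercrossings. Our first result disproves Conjecture~\ref{mm}:

\begin{theorem} If the $n$ crossings of a diagram of $K$ are partitioned among disjoint bridges of lengths $m_1,\dots,m_r$, then
$$Q(K)\le \binom n2-\sum_{i=1}^r\binom{m_i}2.$$ \label{few}
\end{theorem}

\begin{corollary} If $K$ is a non-trivial knot with crossing number $n$, then $Q(K)\le\binom n2$, and the inequality is strict unless $K$ is prime and alternating. If $K$ is a connected sum of $m$ trefoils, then $Q(K)\le 4m^2-m$, which is asymptotic to $\frac89\binom n2$. \label{false}
\end{corollary}

For example, the granny knot and the square knot can be tied with 14 quadrisecants rather than 15, and the $(3,4)$ torus knot with 24 rather than 28. The curves that we construct are stable under perturbation, so no stricter notion of genericity can rescue the conjecture.

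The main theorem of the paper says that the conjecture has the right order of growth for all of the remaining knots:

\begin{theorem} There is a constant $C$ such that every non-trivial alternating knot $K$ with crossing number $n$ satisfies
$$\frac{n^2}{C}\le Q(K)\le\binom n2.$$ \label{goal}
\end{theorem}

The constant is very large, and we do not decide whether $Q(K)=\binom n2$ for prime alternating knots. For arbitrary knots we have an explicit bound:

\begin{theorem} If $K$ has genus $g>0$, then $Q(K)\ge(2g-1)^2/6$. \label{genus}
\end{theorem}

Both lower bounds come from a corrected form of Conjecture~\ref{mm}, which requires a definition.

\begin{definition} A \emph{diagram over $K$} consists of a closed oriented surface $\Sigma$, not necessarily connected, and a map $F:\Sigma\times[0,1]\to S^3$. We require that $F$ send $\Sigma\times\{0,1\}$ to one point not on $K$, that it be smooth near $F^{-1}(K)$ and transverse to $K$, and that the link $F^{-1}(K)$ project to $\Sigma$ with only ordinary crossings. The \emph{stable crossing number} $\sigma(K)$ is the infimum of $m/|d|$ over all such diagrams with $m$ crossings and degree $d\ne0$.
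\end{definition}

An ordinary diagram yields a diagram over $K$ of degree 1, so $\sigma(K)$ is at most the crossing number.

\begin{theorem} Every knot satisfies $Q(K)\ge\sigma(K)^2/6$. \label{square}
\end{theorem}

As motivation, imagine a diagram drawn on a sphere with a tiny bump at each crossing. A line meets the sphere at most twice, so there is one quadrisecant for each pair of crossings. This accounts for the number $\binom n2$. If two crossings share one bump, their quadrisecant disappears, which is the idea of Theorem~\ref{few}. In the other direction, the crossings of a projection are the intersections of the surface of secants with a fixed surface in the 4-manifold of lines, while quadrisecants are self-intersections of the surface of secants. The second quantity should thus behave like the square of the first, which is the idea of Theorem~\ref{square}.

Several of our methods have precedents. Bukh and Hubard \cite{BH} used the sphere construction for spatial graphs, and they noticed that replacing one edge by a chord eliminates many quadrisecants. Intersection numbers in the space of lines appear in \cite{Viro} and \cite{BH}. The proof of Theorem~\ref{square} is modelled on Gromov's stable systolic inequality for $\mathbb{CP}^2$ \cite{Gromov:metric}. The use of genus and of helicity to bound a stable form of the crossing number is due to Freedman and He \cite{FH}. Our quasimorphisms are variations on those of Brooks \cite{Brooks}, and Lemma~\ref{cup} is in the spirit of the vanishing theorems for cup products in \cite{BM,Heuer,AB}.

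Throughout, $C$ and the constants implied by $O(\cdot)$ are absolute, and $C$ may change from line to line.

\section{General position} \label{s:general}

Knots are smooth and oriented, and they carry the $C^\infty$ topology. Let $\Lambda\cong TS^2$ be the manifold of oriented lines in $\R^3$. The \emph{contact} of a line $\ell$ with $K$ at a point is the order to which the parametrization of $K$ vanishes there after we project along $\ell$, sending $\ell$ to the origin. A point with contact 1 is \emph{simple}, and the \emph{total contact} is the sum over all points of $\ell\cap K$. By Rolle's theorem, contact is upper semicontinuous: if the line and the knot converge, and points with total contact $r$ converge to one point, then the limit has contact at least $r$ there.

If $x$ is a simple point of $\ell\cap K$, the lines near $\ell$ which meet $K$ near $x$ form a smooth hypersurface in $\Lambda$, the \emph{branch} at $x$. It is the zero set of the signed distance $f_x$ from the line to the strand, whose sign is determined by the orientations. A first-order motion of $\ell$ displaces its point with coordinate $s$ by a normal vector $u+sv$, and
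$$df_x=\langle u+s_xv,\nu_x\rangle,$$
where $s_x$ is the coordinate of $x$ and $\nu_x$ is a unit vector normal to both $\ell$ and $K$. We call branches \emph{independent} if their differentials are. Two branches are always independent, and three are independent unless their vectors $\nu_x$ are all parallel.

\begin{definition} A knot is \emph{generic} if every line with total contact at least 4 meets it in exactly four points, all simple, with independent branches.
\end{definition}

As in \cite{Kuperberg}, a \emph{polynomial knot} is one given by polynomials on the unit circle.

\begin{lemma} A generic knot has finitely many quadrisecants, and all nearby knots are generic with the same number of quadrisecants. Every knot is a limit of generic polynomial knots with the following properties: \label{position}
\begin{description}
\item[I.] The curvature does not vanish.
\item[II.] If a line meets the knot in three simple points, their branches are independent.
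\item[III.] If the tangent line at $x$ meets the knot at another point $y$, then the tangent direction at $y$ is not in the osculating plane at $x$.
\end{description}
\end{lemma}

\begin{proof} By semicontinuity, if a line has total contact at least 4 with a knot sufficiently close to a generic knot $K$, then it is close to a quadrisecant of $K$. By the implicit function theorem there is exactly one such line near each quadrisecant, and its branches are independent. Compactness gives the first statement.

For the second, polynomial maps of high degree have arbitrary 2-jets at any five points. Each coincidence that we wish to avoid imposes more conditions than it has points to vary:
\begin{center}
\begin{tabular}{lcc}
coincidence & conditions & points\\ \hline
zero derivative or zero curvature & $\ge2$ & 1\\
a double point, or a failure of III & 3 & 2\\
a line tangent at two points & 4 & 2\\
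a tangent line through two more points & 4 & 3\\
three dependent branches & 4 & 3\\
four dependent branches & 5 & 4\\
five collinear points & 6 & 5
\end{tabular}
\end{center}
So in each high degree, the maps with such a coincidence form a semialgebraic set of positive codimension. Finally, polynomial maps are dense.
\end{proof}

\section{Knots with few quadrisecants}

We use the paraboloid $\Pi$ given by $z=x^2+y^2$ in place of a sphere. Every similarity of the $xy$-plane is covered by an affine map of $\R^3$ which preserves $\Pi$ and the region above it.

\begin{proof}[Proof of Theorem~\ref{few}] We first make a model of a bridge of length $m$. Let $f(x)=x^2+h(x)$, where $h$ is smooth, positive on $(-1,1)$, zero elsewhere, and so small that $f''>0$. Choose $\delta>0$ such that $f>\delta^2$ on $[-\delta,\delta]$, and choose distinct $x_1,\dots,x_m\in[-\delta,\delta]$. The model consists of the curve $x\mapsto(x,0,f(x))$ and the $m$ parabolas $\Pi\cap\{x=x_k\}$. The part of the first curve with $|x|<1$ is the \emph{raised arc}.

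Fix distinct points $p_1,\dots,p_r$ in the plane. For small $\eps$, isotope the diagram so that in the disk of radius $2\eps$ about $p_i$ it is the projection of the model with $m=m_i$, scaled by $\eps$. All crossings then lie in these disks. Over each disk we place the affine image of the model, and we lift the rest of the diagram to $\Pi$. The result is a smooth knot $K_\eps$ of type $K$ which lies on or above $\Pi$.

Except on the open raised arcs, $K_\eps$ lies in $\Pi$ to infinite order. The equation of $\Pi$ restricts on any line to a non-zero polynomial of degree at most 2. Therefore a line has total contact at most 2 with the complement of the raised arcs. Let $\ell$ be a line with total contact at least 4. There are two cases.

Suppose that $\ell$ has contact at least 2 with a single raised arc. In the coordinates of that model, $\ell$ lies in the plane $y=0$ and is a chord or tangent of the strictly convex graph of $f$. Its contact with this graph is exactly 2, and for $|x|\ge1$ it is strictly below $\Pi$, so that it misses the knot there. Hence $\ell$ must pass through two of the points $(x_k,0,x_k^2)$, each of which is simple. But the line through two of these points has height at most $\delta^2$ between them and is below $\Pi$ elsewhere. It misses the raised arc, a contradiction.

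Thus $\ell$ meets two different raised arcs, say those at $p_i$ and $p_j$. As $\eps\to0$, such a line tends to the line through the points of $\Pi$ over $p_i$ and $p_j$. So for small $\eps$ it meets no third raised arc. The model coordinates at $p_i$ magnify the tangent plane of $\Pi$ by $\eps^{-1}$ and the height above this plane by $\eps^{-2}$. In these coordinates $\ell$ meets the raised arc, and its direction is within $O(\eps)$ of the vertical, with a constant that depends on $p_i$ and $p_j$. The same is true at $p_j$. It follows that both points of $\ell\cap\Pi$, and hence all points of $\ell\cap K_\eps$, lie over the two disks. A vertical line has total contact at most 2 with the model, with equality only at a crossing. By semicontinuity, for small $\eps$ the line $\ell$ passes through two simple points near a crossing of the $i$th bridge and two simple points near a crossing of the $j$th bridge.

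Conversely, fix two such crossings. Parametrize the lines in question by the points $u,v\in\R^2$ at which they meet the planes $z=0$ of the two models. As $\eps\to0$, the equations of the four branches converge in $C^1$ to the equations $u=(x_k,0)$ and $v=(x_{k'},0)$. So for small $\eps$ they have exactly one nearby solution, and the branches are independent there.

Therefore $K_\eps$ is generic, and it has one quadrisecant for each pair of crossings on different bridges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{false}] Bridges of length 1 give $Q(K)\le\binom n2$. A non-alternating diagram has a bridge of length 2, so the inequality is strict if $K$ has a minimal diagram which is not alternating. This is automatic if $K$ is not alternating.

If $K$ is alternating and composite, its summands are alternating and their crossing numbers add \cite{Menasco,Lickorish}. Take minimal diagrams of two complementary summands. Cut the first just after an overcrossing and the second just before an overcrossing, and join them. This is a minimal diagram of $K$ with a bridge of length 2. Repeating the operation at the end of the same bridge, we obtain a diagram of a sum of $m$ trefoils with $3m$ crossings and a bridge of length $m$. Finally, $\binom{3m}2-\binom m2=4m^2-m$.
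\end{proof}

The bound for the $(3,4)$ torus knot comes from its standard closed 3-braid, which has four bridges of length 2.

\section{Arbitrary knots}

\begin{proof}[Proof of Theorem~\ref{square}] By Lemma~\ref{position}, we may assume that $K$ is a generic polynomial knot with properties I--III and with exactly $Q(K)$ quadrisecants. Write $\sigma=\sigma(K)$.

Let $Z\subset\Lambda$ be the set of lines which are tangent to $K$ or meet it at least three times. It is a compact semialgebraic set of dimension at most 1. The lines outside $Z$ which meet $K$ twice form a properly embedded surface in $\Lambda-Z$. This surface is co-oriented by its two branches, taken in their order along the line, and it has finitely many components $S_1,\dots,S_N$. Let $O$ be the sphere of oriented lines through a point. It generates $H_2(\Lambda)$, and we orient $\Lambda$ so that $O\cdot O=2$.

We first claim that every $Y\in H_2(\Lambda-Z;\Z)$ satisfies
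\begin{equation}
\sigma\,|Y\cdot O|\le\sum_i|Y\cdot S_i|. \label{e:norm}
\end{equation}
Represent $Y$ by a smooth map of a closed oriented surface $\Sigma$, transverse to the branches and to each $S_i$. Two intersections with $S_i$ of opposite sign can be removed by adding a thin tube along an arc in $S_i$. So we may assume that $\Sigma$ meets $S_i$ exactly $|Y\cdot S_i|$ times. Parametrizing each line of the family from $\infty$ to $\infty$, we obtain a map $F:\Sigma\times[0,1]\to S^3$. It is transverse to $K$ because $\Sigma$ is transverse to the branches. Thus it is a diagram over $K$, and its crossings are the intersections of $\Sigma$ with the $S_i$'s. Its degree is the signed number of lines of the family through a point, which is $\pm Y\cdot O$. This proves \eqref{e:norm}.

By homogeneity and continuity, \eqref{e:norm} holds for real classes as well. By the Hahn--Banach theorem, there are weights $w_i\in[-1,1]$ such that
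\begin{equation}
\sum_i w_i\,(Y\cdot S_i)=\sigma\,(Y\cdot O) \label{e:dual}
\end{equation}
for every $Y$. Triangulate $\Lambda$ so that $Z$ and the closures $\overline{S_i}$ are subcomplexes. Then $w=\sum w_i\overline{S_i}$ is a finite real 2-chain whose boundary lies in $Z$. Up to sign, the coefficient of an edge in $\partial w$ is the intersection number of $w$ with a small 2-sphere linking that edge. Such a sphere bounds in $\Lambda$, so the coefficient vanishes by \eqref{e:dual}. Thus $w$ is a cycle. Applying \eqref{e:dual} to a perturbation of $O$, we find that $w$ is homologous to $\sigma O$, and hence
\begin{equation}
w\cdot w=2\sigma^2. \label{e:self}
\end{equation}

Next we examine the support $A$ of $w$ near a tangent line $\ell$, tangent at $K(r_0)$. The lines through $K(r-\tau)$ and $K(r+\tau)$, with $r$ near $r_0$ and $\tau\ge0$ small, form a half-disk $\Delta\subset\Lambda$. It is embedded by property I, and its edge $\tau=0$ consists of tangent lines. If $\ell$ meets $K$ nowhere else, then $\Delta$ contains all secants near $\ell$ and its interior lies in one $S_i$. Since $\partial w=0$, this component has weight 0, and so $\ell\notin A$.

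Otherwise $\ell$ meets $K$ at exactly one more point $y$, which is simple. Property III says that $\partial f_y/\partial r\ne0$ on $\Delta$ near $\ell$. So there are only finitely many such \emph{exceptional} tangent lines, and $Z$ cuts the interior of $\Delta$ along one arc into two pieces. Each piece abuts tangent lines which are not exceptional, and therefore has weight 0. Every other secant near $\ell$ lies in the branch at $y$. We conclude that each exceptional line has a closed neighborhood $U$ in which $A$ is contained in a single branch $\{f_y=0\}$. We take these neighborhoods to be disjoint and to contain no quadrisecants.

Now choose a compactly supported vector field $V$ on $\Lambda$ with the following properties:
\begin{itemize}
\item On $A\cap U$, we have $df_y(V)>0$.
\item At each line of $A$ outside the interiors of the sets $U$, we have $df_x(V)>0$ for every branch.
\item Near each oriented quadrisecant, $V=\sum\partial/\partial f_k$ in the coordinates $f_1,\dots,f_4$ given by its branches.
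\end{itemize}
These conditions can be met locally because the branches are independent. They are convex, so they can be met globally by a partition of unity.

Let $\phi_t$ be the flow of $V$, and suppose that points of $A\cap\phi_t(A)$ accumulate at a line $\ell$ as $t\to0^+$. The flow moves a branch off itself wherever $V$ is transverse to it. Hence $\ell$ is not in any $U$. Near $\ell$, each point of $A$ lies on at least two of the branches of $\ell$. If $\ell$ had at most three branches, any two pairs of them would have a branch in common, which is impossible for the same reason. So $\ell$ is a quadrisecant.

Near a quadrisecant, a point of $A\cap\phi_t(A)$ has two coordinates equal to $0$ and two equal to $t$. There are at most six such points. Each is a transverse intersection of some $S_i$ with some $\phi_t(S_j)$, and contributes $\pm w_iw_j$ to $w\cdot w$. There are $2Q(K)$ oriented quadrisecants, so $w\cdot w\le12\,Q(K)$. The theorem follows from \eqref{e:self}.
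\end{proof}

From now on $K$ is non-trivial, $M$ is its exterior, $G=\pi_1(M)$, and $\mu\in G$ is a meridian. Recall that $M$ is aspherical and that $\pi_1(\partial M)$ injects into $G$. In a diagram over $K$ of degree $d$, we orient $L=F^{-1}(K)$ so that $F$ takes meridians to meridians. Then $F:L\to K$ also has degree $d$.

Theorem~\ref{genus} follows from Theorem~\ref{square} and the next lemma, whose proof follows \cite{FH}.

\begin{lemma} If $K$ has genus $g>0$, then $\sigma(K)\ge2g-1$. \label{seifert}
\end{lemma}

\begin{proof} Take a diagram over $K$ with $m$ crossings and degree $d$, and apply Seifert's algorithm to $L$. Instead of spanning the Seifert circles by disks, join them to $\Sigma\times\{1\}$ by vertical annuli. Together with a half-twisted band at each crossing, these form an oriented surface whose interior misses $L$. Since $F$ is constant on $\Sigma\times\{1\}$, we may cap off the annuli with disks. We obtain a singular surface in $M$ which is made of disks and $m$ bands and which represents $d$ times a generator of $H_2(M,\partial M)$. The sum of $-\chi$ over its components with $\chi<0$ is at most $m$. By Gabai's theorem that the singular and embedded Thurston norms agree \cite[Cor.~6.18]{Gabai}, this sum is at least $|d|(2g-1)$.
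\end{proof}

\section{Twisted diagrams}

The genus does not detect twisting between oppositely oriented strands, as the twist knots show. In this section we measure such twisting with an algebraic form of helicity.

\begin{lemma} Let $L\subset\Sigma\times[0,1]$ be a link whose diagram has $m$ crossings, at least one on each component of $\Sigma$, and whose regions are disks. Then the exterior $X$ of $L$ has a triangulation with at most $Cm$ simplices and with the following property. Let $q$ be a real 1-cochain with $|\delta q|\le D$ which vanishes on $\Sigma\times\{1\}$, is closed on each boundary torus, and vanishes on the meridians. Then $|q-\delta U|\le CD$ for some 0-cochain $U$. \label{gauge}
\end{lemma}

\begin{proof} Cut $\Sigma$ into squares, one around each crossing, with corners in the regions. This divides $X$ into $m$ copies of a block, a cube with two horizontal tubes removed. Triangulate the block once and for all so that its four sides are triangulated alike and symmetrically. The copies then fit together, and we subdivide barycentrically in order to order the vertices of each simplex.

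For each vertex $v$, choose a simple edge path from $\Sigma\times\{1\}$ to $v$. If $v$ lies on a vertical edge of a block, we take the path in that edge. Otherwise, if $v$ lies on a side, we take the path in that side, and in the remaining case we take it in the block containing $v$. Let $U(v)$ be the sum of $q$ along the path.

An edge of a block and the paths to its endpoints form a cycle in the block relative to its top. The homology of the block is generated by the meridians of the two tubes. So, modulo chains in the top, this cycle is a sum of meridians and the boundary of a 2-chain. There are only finitely many possibilities for the cycle, and hence the 2-chain can be chosen of bounded size. Evaluating $q$ gives the estimate.
\end{proof}

\begin{lemma} If there is a diagram over $K$ with $m$ crossings and degree $d\ne0$, then there is a manifold $X$ as in Lemma~\ref{gauge} and a map $(X,\partial X)\to(M,\partial M)$ of degree $d$ which takes meridians to meridians and is constant on $\Sigma\times\{0,1\}$. In particular, the simplicial volume of $M$ satisfies $\|M\|\le C\sigma(K)$. \label{cellular}
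\end{lemma}

\begin{proof} Replace $\Sigma$ by a regular neighborhood of the diagram with a disk attached to each boundary circle. Since $\pi_2(M)=0$, the map $F$ extends over the product of each disk with $[0,1]$, constant on the top and bottom and avoiding $K$. The degree is unchanged because it is the degree of $L\to K$. A component of $L$ with no crossings now bounds a disk in the complement of $L$. It has degree 0 because $\pi_1(\partial M)$ injects into $G$, and we discard its component of $\Sigma$. Finally, remove a thin tube around $K$ and its preimage, and move the image of $\Sigma\times\{0,1\}$ to $\partial M$. The triangulation of $X$ gives $|d|\,\|M\|\le Cm$.
\end{proof}

A $k$-cochain on $G$ is a left-invariant real function on $G^{k+1}$, with the usual coboundary and cup product. A function $q:G\to\R$ is identified with the 1-cochain $q(g_0^{-1}g_1)$, and it is a \emph{quasimorphism} if $\delta q$ is bounded. Its \emph{homogenization} $\lim q(g^k)/k$ is within $\sup|\delta q|$ of $q$. A homogeneous quasimorphism is invariant under conjugation and is a homomorphism on every abelian subgroup.

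If $\omega$ is a bounded cocycle and $H$ is an abelian subgroup, we use an invariant mean on $H$ to define
$$\omega_H(g_1,\dots,g_k)=\operatorname*{mean}_{a\in H}\ \omega(a,g_1,\dots,g_k).$$
This function is $H$-invariant, it has the same bound as $\omega$, and $\delta\omega_H=\omega$.

\begin{definition} A homogeneous quasimorphism $q$ on $G$ has \emph{size at most $D$} if $q(\mu)=0$, $|\delta q|\le D$, and $\delta q\cup\delta q=\delta\eta$ for some 3-cochain $\eta$ with $|\eta|\le D^2$.
\end{definition}

A \emph{twist} in an ordinary diagram is a row of crossings joined by bigons, or a single crossing. Its \emph{crossing circle} is an unknot which encircles its two strands.

\begin{lemma} Suppose that the crossings of a connected diagram of $K$ are partitioned into $t$ twists. Let $k_l$ be the number of full twists in the $l$th one, signed by handedness, and let $c_l\in G$ represent its crossing circle. If $q$ has size at most $D$, then
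$$\Bigl|\sum_l k_l\,q(c_l)^2\Bigr|\le CD^2\,(\sigma(K)+t).$$ \label{helicity}
\end{lemma}

\begin{proof} The cochain $\Omega=q\cup\delta q-\eta$ is a cocycle. On an abelian subgroup $H$ it equals $-\eta$, so there it is the coboundary of a cochain $\zeta_H$ with $|\zeta_H|\le D^2$. Taking $H=P=\pi_1(\partial M)$, the pair $(\Omega,\zeta_P)$ defines a class in $H^3(G,P)=H^3(M,\partial M)$. Let $h$ be its value on the fundamental class. We compute $h$ in two ways. In each case we homotope all vertices to the base point, so that edges are labelled by elements of $G$ and cochains on $G$ pull back to simplicial cochains.

First let $X$ be as in Lemma~\ref{cellular}, with the edges of $\partial X$ labelled in $P$. Then
$$dh=\Omega(X)-\zeta_P(\partial X)=(q\cup\delta q)(X)+O(D^2m).$$
Let $U$ be given by Lemma~\ref{gauge}. Since $\delta q$ vanishes on $\partial X$, we have $(\delta U\cup\delta q)(X)=0$. Therefore
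\begin{equation}
(q\cup\delta q)(X)=((q-\delta U)\cup\delta q)(X)=O(D^2m). \label{e:bounded}
\end{equation}
Taking the infimum over diagrams gives $|h|\le CD^2\sigma(K)$.

Second, add the crossing circles to the given diagram and remove all full twists. The new link has a connected diagram with at most $5t$ crossings. Let $X$ be its exterior in $S^2\times[0,1]$, triangulated as in Lemma~\ref{gauge}. Let $\mu_l$ and $\lambda_l$ be the standard meridian and longitude of the $l$th crossing circle. With a suitable convention for the sign of handedness, $M$ is obtained from $X$ by attaching two balls, and attaching a solid torus along each slope $\mu_l+k_l\lambda_l$. The curve $\lambda_l$ is conjugate in $G$ to $c_l^{\pm1}$.

Each attached piece $W$ can be triangulated with its edges labelled in an abelian subgroup $H$, trivial for the balls. It contributes $\Omega(W)=\zeta_H(\partial W)$ to $h$, and these boundaries have $O(t)$ triangles in all. Hence
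$$h=(q\cup\delta q)(X)+O(D^2t).$$
The meridians are a basis of $H_1(X)$, so there is a real 1-cocycle $\alpha$ on $X$ which agrees with $q$ on every meridian and vanishes on $S^2\times\{1\}$. Lemma~\ref{gauge} applies to $q-\alpha$, and the argument for \eqref{e:bounded} gives $((q-\alpha)\cup\delta q)(X)=O(D^2t)$. What remains is
$$(\alpha\cup\delta q)(X)=-(\alpha\cup q)(\partial X).$$
The spheres contribute nothing to the right side. Neither does $\partial M$, because $\alpha$ and $q$ both vanish on its meridian. The $l$th torus contributes $\alpha(\mu_l)q(\lambda_l)-\alpha(\lambda_l)q(\mu_l)$, up to a sign which is independent of $l$. Now $\alpha(\lambda_l)=0$, because the crossing circles are unlinked from each other and $\alpha(\mu)=0$. Also $\alpha(\mu_l)=q(\mu_l)=-k_lq(\lambda_l)$. Thus
$$h=\pm\sum_l k_l\,q(c_l)^2+O(D^2t),$$
and the lemma follows.
\end{proof}

We will obtain quasimorphisms of bounded size from the following source.

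\begin{definition} Let $G$ act on sets $\mathcal X$ and $\mathcal P$, with cyclic stabilizers on $\mathcal P$. A \emph{family with bound $E$} is a collection of functions $e_p:\mathcal X^3\to\R$, for $p\in\mathcal P$, such that $\delta e_p=0$, $e_{gp}(gx,gy,gz)=e_p(x,y,z)$, and $\sum_p|e_p|\le E$ on every triple. We write $e=\sum_pe_p$.
\end{definition}

\begin{lemma} Given a family with bound $E$ and a point $x\in\mathcal X$, there is a unique quasimorphism $q_x$ such that
$$\delta q_x(g_0,g_1,g_2)=e(g_0x,g_1x,g_2x)$$
and such that its homogenization $q$ vanishes on $\mu$. The homogenization is independent of $x$ and has size at most $4E$. \label{cup}
\end{lemma}

\begin{proof} Existence and uniqueness hold because $H^2(G;\R)=0$ and $\mu$ generates $H_1(G)$. For two points $x$ and $x'$, the corresponding cocycles differ by the coboundary of the bounded cochain
$$\pm\bigl(e(g_0x,g_0x',g_1x')-e(g_0x,g_1x,g_1x')\bigr).$$
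So $q_x-q_{x'}$ is a bounded function plus a homomorphism, and the homogenizations agree.

Let $u=q-q_x$ and $\omega=\delta q$, so that $|u|\le E$ and $|\omega|\le4E$. For one $p$ in each orbit of $\mathcal P$, let $\omega_p=\omega_H$, where $H$ is the stabilizer of $p$. Extend this choice equivariantly to all $p$. Viewing $e_p$ as a function on $G^3$ by means of $x$, put
$$\eta=u\cup\omega+\sum_pe_p\cup\omega_p.$$
This cochain is invariant and $|\eta|\le8E^2$. Moreover $\delta\eta=(\delta u+e)\cup\omega=\omega\cup\omega$.
\end{proof}

\section{Prime alternating knots}

In this section $K$ is a prime alternating knot other than a $(2,n)$ torus knot. We fix a reduced, prime, twist-reduced alternating diagram of $K$ \cite[Lemma~4]{Lackenby}, and we color its regions black and white. We need the following standard properties.

Two regions share at most one edge. The \emph{white graph}, whose vertices are the white regions and whose edges are the crossings, is 2-connected and has no loops, and the same holds for the black graph. If the same two white regions meet at two crossings, then those crossings lie in one maximal twist.

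From now on twists are maximal. A twist with at least two crossings is \emph{black} or \emph{white} according to the color of its bigons. All black twists have one handedness and all white twists have the other. A twist is \emph{long} if it has at least 100 crossings. The goal of the section is the following lemma, in which the colors may of course be exchanged.

\begin{lemma} There is a set $J$ of long black twists, containing at least one sixth of the crossings of all long black twists, and a family with bound $C$ whose quasimorphism $q$ satisfies $|q(c_j)|=2$ for every $j\in J$ and $q(c_l)=0$ for every white twist $l$. Moreover, $\mu$ fixes a point of $\mathcal X$, and each $e_p$ vanishes when two of its arguments coincide. \label{family}
\end{lemma}

We first choose $J$ and describe some features of the diagram. We then define the family, bound it, and evaluate $q$.

Each long black twist lies between two white regions, and these pairs are the edges of a simple planar graph. Such a graph is a union of three forests \cite{NW}, and a forest is a union of two forests of stars. Let $J$ be the one of these six sets with the most crossings. We can then name the white regions beside each $j\in J$ as $L_j$ and $R_j$ in such a way that $R_j$ is beside no other member of $J$.

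Fix $j\in J$. Call a black region a \emph{cut region} if it is adjacent to both $L_j$ and $R_j$. There are $N_j\ge99$ cut regions. Draw disjoint arcs from a point of $L_j$ to a point of $R_j$, one through each cut region. These arcs divide the sphere into \emph{lunes}. Number the cut regions by $\Z/N_j$ in the order in which they occur when we walk around $L_j$ with $L_j$ on the left, or equivalently around $R_j$ with $R_j$ on the right.

Every region other than $L_j$ and $R_j$ now has a \emph{height} $y_j\in\R/N_j\Z$. The $i$th cut region has height $i$, and a region in the open lune between the $i$th and the next has height $i+\frac12$. We write $|\cdot|$ for distance from 0 in this circle. Heights of adjacent regions differ by at most $\frac12$. If two black regions meet at a crossing, their heights differ by at most 1, and if two white regions do, their heights are equal.

\begin{lemma} Let $j\ne j'$ be in $J$, and let $O$ be a region other than $L_j$, $R_j$, $L_{j'}$, and $R_{j'}$. Then
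$$|y_j(O)-y_j(R_{j'})|\le\tfrac12\quad\text{or}\quad|y_{j'}(O)-y_{j'}(R_j)|\le\tfrac12.$$ \label{nested}
\end{lemma}

\begin{proof} The region $L_{j'}$ either equals $L_j$ or lies in the same lune of $j$ as $R_{j'}$. Let $F$ be a white region in another lune of $j$. By 2-connectedness, there is a path in the white graph from $F$ to $R_j$ which avoids $L_j$. It stays in the lune of $F$ until it reaches $R_j$, so it avoids $L_{j'}$ and $R_{j'}$. Therefore $y_{j'}(F)=y_{j'}(R_j)$. This proves the lemma if $O$ is white.

If $O$ is black and the first inequality fails, then $O$ has a white neighbor other than $L_j$. This neighbor is either $R_j$ or a region $F$ as above, and the second inequality follows.
\end{proof}

We use the Dehn presentation of $G$ \cite[Ch.~V]{LS}. Its 2-complex has two vertices $\top$ and $\bot$, an edge from $\top$ to $\bot$ for each region, and a square for each crossing. If $F$ and $F'$ are adjacent regions, the loop $FF'^{-1}$ is a meridian or the inverse of one. Since the diagram is alternating, we can orient the sphere so that all squares have the following form. Suppose that a crossing leads from the black region $B$ to the black region $B'$, with $L$ on the left and $R$ on the right. Then in its square, $L$ runs from the $\top$ end of $B$ to the $\bot$ end of $B'$, and $R$ runs from the $\top$ end of $B'$ to the $\bot$ end of $B$.

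The black edges and the squares form an interval bundle over the black graph, which is attached along its boundary to the graph of white edges. At either end of a black edge $B$, the edges of this boundary correspond bijectively to the white neighbors of $B$. Thus the attaching map is an immersion, and the universal cover of the complex is a tree of spaces \cite{SW}.

Let $T$ be the underlying tree. Its vertices are the \emph{sheets}, the components of the preimage of the white edges. A sheet is a tree with one edge of each white label at each vertex. The edges of $T$ are the \emph{walls}, the lifts of the interval bundle. A wall is attached along two \emph{sides}, which are subtrees of two different sheets.

At each vertex $u$ of a side $Y$, its wall has one black edge, whose label we call $\beta(u)$. The edges of $Y$ at $u$ are those labelled by the neighbors of $\beta(u)$. When we traverse an edge of $Y$ labelled $F$, the region $\beta(u)$ advances by one crossing around $F$. It keeps $F$ on the left if we go from $\top$ to $\bot$, and on the right if we go from $\bot$ to $\top$.

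An \emph{axis of type $j$} is a line $p$ in a sheet whose labels are alternately $L_j$ and $R_j$. Each vertex lies on exactly one axis of each type. Two consecutive labels determine the type, so distinct axes share at most one edge. Let $\mathcal P$ be the set of axes with types in $J$. Their stabilizers are cyclic.

Give each axis $p$ an integer coordinate $s$, even at the $\top$ vertices, such that the edges $[2i,2i+1]$ are labelled $L_j$. This coordinate is unique up to adding an even constant. An \emph{exit} from $p$ is an edge of the sheet with exactly one endpoint on $p$. If that endpoint has coordinate $s$ and the label is $F$, the \emph{angle} of the exit is
$$2\lfloor s/2\rfloor-y_j(F)\in\R/N_j\Z.$$
The \emph{exits of a side} $Y$ in the same sheet are the exits through which we pass from $p$ to $Y-p$. If $Y$ misses $p$ there is exactly one, and otherwise they are edges of $Y$. There is always at least one, because the diagram has more than two white regions.

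\begin{lemma} The angles of the exits of $Y$ lie in an arc of length 2. If $u\in Y\cap p$, they are all within 2 of $2\lfloor s(u)/2\rfloor-y_j(\beta(u))$, and they are equal to it unless $Y$ contains an edge of $p$ labelled $R_j$. \label{angles}
\end{lemma}

\begin{proof} We may assume that $Y\cap p$ is non-empty, so that it is a segment, possibly infinite. A vertex $u$ is interior to this segment if and only if $\beta(u)$ is a cut region. As $s$ increases, $\beta(u)$ advances with $L_j$ on the left or with $R_j$ on the right. So at each step its height increases by $1$, $\frac12$, or $0$, according to whether two, one, or none of the endpoints of the step are interior.

It follows that $s-y_j(\beta(u))$ is constant on the interior vertices and differs from this constant by $\frac12$ at an endpoint. The label $F$ of an exit at $u$ has height $y_j(\beta(u))\pm\frac12$ if $u$ is interior, and height $y_j(\beta(u))$ otherwise. Hence all of the numbers $s-y_j(F)$ and $s-y_j(\beta(u))$ lie in one arc of length 1. This is also true if there are no interior vertices. Replacing $s$ by $2\lfloor s/2\rfloor$ lowers each number by 0 or 1, which gives the two estimates.

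If the segment has no edge labelled $R_j$, it is a vertex or one edge labelled $L_j$. Then $\lfloor s/2\rfloor$ is constant on it, and all of the regions involved lie in one lune.
\end{proof}

Let $z_p(Y)$ be the midpoint of the shortest arc which contains the angles of the exits of $Y$. It is within 1 of each of them. Define an odd function $\kappa$ on $\R/N_j\Z$ by setting $\kappa(r)=r$ for $-20\le r\le20$ and $\kappa=0$ elsewhere.

Let $\mathcal X$ be the set of edges and ends of $T$. For $x\in\mathcal X$ and an axis $p$, consider the first wall on the path in $T$ from the sheet of $p$ to $x$. Let $Y$ be its side in that sheet, and set $z_p(x)=z_p(Y)$. Given $x_0,x_1,x_2\in\mathcal X$, write $z_i=z_p(x_i)$ and define
$$e_p(x_0,x_1,x_2)=\kappa(z_1-z_0)+\kappa(z_2-z_1)-\kappa(z_2-z_0).$$
These functions are equivariant cocycles bounded by 60. The value is 0 if two of the $z_i$'s are equal. Since $N_j>60$, it is also 0 if the $z_i$'s are pairwise within 20 of each other. We call $p$ \emph{active} for the triple if neither of these conditions holds.

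An active axis must lie in a sheet from which $x_0$, $x_1$, and $x_2$ are reached through three different walls. There is at most one such sheet, and there is none if the three arguments lie on a line in $T$. So the next lemma shows that the $e_p$'s form a family with an absolute bound.

\begin{lemma} For any three sides $Y_0$, $Y_1$, and $Y_2$ in one sheet, at most $434$ axes are active. \label{active}
\end{lemma}

\begin{proof} For $i\ne k$, let $o_{ik}$ be a vertex of $Y_i$ nearest to $Y_k$. Choose one vertex in each side, and let $o_*$ be the median of these three. We claim that an active axis $p$ contains one of the seven vertices $o_{ik}$ and $o_*$.

Suppose that it does not. If some $Y_i$ meets $p$, then for each $k\ne i$ the exit toward $o_{ik}$ is an exit of both $Y_i$ and $Y_k$. Hence $|z_i-z_k|\le2$ for each $k$, and $p$ is not active. If no $Y_i$ meets $p$, then each has one exit, and the three exits are different because the $z_i$'s are. But then $o_*$ lies on $p$. This proves the claim.

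It remains to show that at most 62 active axes pass through a given vertex $o$. There is one axis of each type $j$ through $o$, and we choose its coordinate so that $s(o)\in\{0,1\}$. Consider the shortest path from $o$ to each $Y_i$. We set aside the types for which $R_j$ is one of the first two labels of one of these paths. There are at most six of them. We divide the other types into at most eight classes, according to which of the three paths begin with the label $L_j$. It is enough to find at most seven active types in each class.

Fix a class. For each $i$, start at $o$, and cross the first edge of the path to $Y_i$ if it is labelled $L_j$. We are then at a vertex $u$ with $s(u)\in\{0,1\}$. If $u\in Y_i$, let $O_i$ be the black region $\beta(u)$. Otherwise let $O_i$ be the label of the next edge of the path, which is the only exit of $Y_i$. The regions $O_0$, $O_1$, and $O_2$ are the same for all $j$ in the class, and none of them is $L_j$ or $R_j$.

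Say that a region is \emph{near} $R_j$ if it is black and it either is adjacent to $R_j$ or meets, at a crossing, a black region adjacent to $R_j$. If $Y_i$ contains an edge of the axis labelled $R_j$, then $O_i$ is near $R_j$. So Lemma~\ref{angles} gives
$$|z_i+y_j(O_i)|\le2.$$
It also shows that if $O_i$ is not near $R_j$, then $z_i=-y_j(O_i)$ and $O_i$ lies in an open lune.

Consider first the active types $j$ for which no $O_i$ is near $R_j$. For such a type the three regions lie in three different open lunes. If $j$ and $j'$ were two such types, then two of the regions would lie outside the lune of $j$ which contains $R_{j'}$. By Lemma~\ref{nested} they would lie in the same lune of $j'$, a contradiction. So there is at most one such type.

For any other active type $j$, some $O_i$ is near $R_j$. Two of the $z$'s are more than 20 apart, so there is a $k$ with $|z_i-z_k|>10$, and hence $|y_j(O_i)-y_j(O_k)|>6$. Suppose that two types $j$ and $j'$ give the same ordered pair $(i,k)$. Since $O_i$ is near $R_{j'}$, we have $|y_j(O_i)-y_j(R_{j'})|\le\frac32$, and therefore $|y_j(O_k)-y_j(R_{j'})|>4$. By symmetry, $|y_{j'}(O_k)-y_{j'}(R_j)|>4$. This contradicts Lemma~\ref{nested}. So there are at most six such types.
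\end{proof}

\begin{proof}[Proof of Lemma~\ref{family}] We use the family just defined, and we take a $\top$ vertex $u_0$ of the universal cover as the base point.

Let $F$ be a white region and $B$ an adjacent black region. Consider the line through $u_0$ whose labels are alternately $F$ and $B$. Consecutive black edges of this line lie in different walls, because $\beta$ changes when we traverse an edge of a side. So the meridian $FB^{-1}$ translates a line in $T$, made of the walls of these edges. In particular, $\mu$ fixes an end of $T$.

Whenever $g\in G$ translates a line in $T$ through a wall $x$, the cocycle $e$ vanishes on the orbit of $x$ under $\langle g\rangle$. Then $q_x$ is a homomorphism on $\langle g\rangle$, so $q_x(g)=q(g)$. If $g$ is a meridian or its inverse, this value is 0.

Suppose that $l$ is a white twist. Let $F$ be one of its bigons, with neighbors $B$ and $B'$. Put $a=BF^{-1}$, $b=FB'^{-1}$, and $c=ab=BB'^{-1}$. Then $c$ represents the crossing circle. Since $F$ is a bigon, the edge $B$ at either end of an edge $F$ lies in the same wall as the edge $B'$ at the other end. Let $x$ be the wall of the edge $B$ at $u_0$. Then $x$ lies on the lines translated by $a$ and by $b$, so $q_x(a)=q_x(b)=0$.

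Two different black edges at one vertex lie in different walls. So $c$ translates a line in $T$, made of the walls met by the path through $u_0$ with labels alternately $B$ and $B'$. This line contains $x$ and $cx$. It also contains $ax$, which is the wall of the second edge of the path $BB'^{-1}$. Hence $e(x,ax,cx)=0$, and
$$q(c)=q_x(c)=q_x(a)+q_x(b)=0.$$

Suppose instead that $j\in J$, and let $B$ be one of its bigons. Put $a=L_jB^{-1}$, $b=BR_j^{-1}$, and $c=ab=L_jR_j^{-1}$. Again $c$ represents the crossing circle. Let $p$ be the axis of type $j$ through $u_0$, with $s(u_0)=0$, so that $c$ translates $p$ by 2. Let $x_k$ be the wall of the edge $B$ at the vertex $s=k$, and let $Y_k$ be its side in the sheet of $p$. With $x=x_0$, we have $ax=x_1$, $c^ix=x_{2i}$, and $q_x(a)=q_x(b)=0$.

We claim that no axis $p'\ne p$ is active for a triple of the walls $x_k$. This is clear if $p'$ is in another sheet. If $p'$ is in the same sheet but misses $p$, then the exit from $p'$ toward $p$ is an exit of every $Y_k$. If $p'$ meets $p$, it does so in a vertex or an edge. Each $Y_k$ contains two edges of $p$, and so it has one of the two exits from $p'$ along $p$. These exits leave $p'$ at most one step apart. Their labels are $L_j$ or $R_j$ and so have the same height. Hence their angles differ by at most 2. In all cases the numbers $z_{p'}(Y_k)$ are within 4 of each other, which proves the claim.

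Thus $e=e_p$ on these triples. By Lemma~\ref{angles}, the numbers $z_p(Y_0)$, $z_p(Y_1)$, and $z_p(Y_2)$ are within 6 of each other. So $e(x,ax,cx)=0$ and $q_x(c)=0$. On the other hand, $z_p(Y_{2i})=z_p(Y_0)+2i$ by equivariance. This says that on the group $\langle c\rangle$, the quasimorphism $q_x$ has the same coboundary as the bounded function $c^i\mapsto\kappa(2i)$. Their difference is a homomorphism, which must be $q$. Therefore
$$q(c)=q_x(c)-\kappa(2)=-2.\qedhere$$
\end{proof}

\section{Arbitrary alternating knots}

\begin{proof}[Proof of Theorem~\ref{goal}] The upper bound is part of Corollary~\ref{false}. By Theorem~\ref{square}, it suffices to show that $n\le C\sigma$, where $\sigma=\sigma(K)$.

Write $K=K_1\#\cdots\#K_r$ with each $K_i$ prime. The summands are alternating, their crossing numbers add up to $n$, and each is either a $(2,n_i)$ torus knot or hyperbolic \cite{Menasco,Lickorish}. Give each hyperbolic summand a diagram as in the previous section, with $t_i$ twists. Draw each torus summand as a single twist, so that $t_i=1$. Join these diagrams along edges outside the twists, and let $t=\sum t_i$.

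If $g$ is the genus of $K$, then $r\le g\le\sigma$ by Lemma~\ref{seifert}. A torus summand of genus $g_i$ has $2g_i+1$ crossings, so the torus summands have at most $3\sigma$ crossings in all.

Lackenby's theorem \cite[Thm.~1]{Lackenby} says that a hyperbolic summand has volume at least $v_3(t_i-2)/2$, where $v_3$ is the volume of a regular ideal tetrahedron. The simplicial volume $\|M\|$ is the sum of the volumes of the hyperbolic summands divided by $v_3$ \cite{Gromov,Soma}. By Lemma~\ref{cellular},
$$t\le2\|M\|+2r\le C\sigma.$$
In particular, the twists which are not long have at most $C\sigma$ crossings in all.

It remains to count the crossings in long twists of the hyperbolic summands, and by symmetry we may consider only the right-handed ones. Color each summand so that its right-handed twists are black. Apply Lemma~\ref{family} to its group $G_i$, obtaining a set $J_i$ and a family with quasimorphism $q_i$. Since $\mu$ fixes a point, we can regard this as a family on the set $G_i/\langle\mu\rangle$. For a torus summand we take the empty family, so that $q_i=0$.

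The group $G$ is the amalgam of the $G_i$'s along $\langle\mu\rangle$. It acts on a tree whose vertices are the cosets of $\langle\mu\rangle$ and of the $G_i$'s, in which the neighbors of $v=\gamma G_i$ are the cosets of $\langle\mu\rangle$ that it contains. Place the translate by $\gamma$ of the $i$th family at the vertex $v$. Evaluate it on a triple in $G/\langle\mu\rangle$ by replacing each member with the neighbor of $v$ in its direction. At most one vertex $v$ sees three different neighbors. So all of these translates together form a family for $G$ with the same absolute bound.

By Lemma~\ref{cup}, the quasimorphism $q$ of this family has size at most $C$. Its restriction to $G_i$ is $q_i$, because only the vertex $G_i$ can see three different members of $G_i/\langle\mu\rangle$. Thus $q(c_l)=0$ whenever $k_l$ is non-zero and left-handed, while $|q(c_j)|=2$ for $j$ in $J=\bigcup J_i$. There is no cancellation in Lemma~\ref{helicity}, and it yields
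$$4\sum_{j\in J}|k_j|\le C(\sigma+t)\le C\sigma.$$
A long twist has at most $3|k_j|$ crossings, and $J$ contains at least one sixth of the crossings in question. Therefore $n\le C\sigma$.
\end{proof}

\section{Questions that remain open}

Corollary~\ref{false} leaves exactly one class of knots for which Conjecture~\ref{mm} could hold as stated.

\begin{question} Is $Q(K)=\binom n2$ for every prime alternating knot with crossing number $n$?
\end{question}

We do not know the answer even for the trefoil. The most serious limitation of Theorem~\ref{goal} is the hypothesis that the knot is alternating.

\begin{question} Is there a constant $C$ such that $Q(K)\ge n^2/C$ for every knot with crossing number $n$?
\end{question}

By Theorem~\ref{square}, a negative answer would require knots whose stable crossing numbers are much smaller than their crossing numbers. Iterated Whitehead doubles are a natural test case. Finally, Corollary~\ref{false} shows that the answer to the next question is at most $8/9$, and Theorem~\ref{goal} shows that it is positive.

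\begin{question} What is the infimum of $Q(K)/\binom n2$ over non-trivial alternating knots?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} S.~Amontova and M.~Bucher, \emph{Trivial cup products in bounded cohomology of the free group via aligned chains}, arXiv:2102.06394.

\bibitem{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, Riemann surfaces and related topics, Ann. of Math. Stud., vol.~97, Princeton Univ. Press, 1981, 53--63.

\bibitem{BM} M.~Bucher and N.~Monod, \emph{The cup product of Brooks quasimorphisms}, arXiv:1710.02392.

\bibitem{BCSS} R.~Budney, J.~Conant, K.~P. Scannell, and D.~Sinha, \emph{New perspectives on self-linking}, Adv. Math. \textbf{191} (2005), 78--113.

\bibitem{BH} B.~Bukh and A.~Hubard, \emph{Space crossing numbers}, Combin. Probab. Comput. \textbf{21} (2012), 358--373.

\bibitem{Denne} E.~Denne, \emph{Alternating quadrisecants of knots}, arXiv:math/0510561.

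\bibitem{Denne:survey} E.~Denne, \emph{Quadrisecants and essential secants of knots}, New directions in geometric and applied knot theory, De Gruyter, 2018, 138--158.

\bibitem{FH} M.~H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem{Gromov:metric} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{Heuer} N.~Heuer, \emph{Cup product in bounded cohomology of the free group}, arXiv:1710.03193.

\bibitem{Jin} G.~T. Jin, \emph{Quadrisecants of knots with small crossing number}, Physical and numerical models in knot theory, World Scientific, 2005, 507--523.

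\bibitem{Kuperberg} G.~Kuperberg, \emph{Quadrisecants of knots and links}, J. Knot Theory Ramifications \textbf{3} (1994), 41--50.

\bibitem{Lackenby} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{Lickorish} W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics, vol.~175, Springer, 1997.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Menasco} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{MM} H.~R. Morton and D.~M.~Q. Mond, \emph{Closed curves with no quadrisecants}, Topology \textbf{21} (1982), 235--243.

\bibitem{NW} C.~St.~J.~A. Nash-Williams, \emph{Decomposition of finite graphs into forests}, J. London Math. Soc. \textbf{39} (1964), 12.

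\bibitem{Pannwitz} E.~Pannwitz, \emph{Eine elementargeometrische Eigenschaft von Verschlingungen und Knoten}, Math. Ann. \textbf{108} (1933), 629--672.

\bibitem{SW} P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, Homological group theory, London Math. Soc. Lecture Note Ser., vol.~36, 1979, 137--203.

\bibitem{Soma} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem{Viro} J.~Viro, \emph{Lines and circles joining components of a link}, arXiv:math/0511527.

\end{thebibliography}

\end{document}
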